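\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title[Nonlocal curvature-dimension and Li-Yau inequalities]{Nonlocal versions of the curvature-dimension inequality and sharp Li-Yau estimates}
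\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fractional Laplacian is known to have infinite dimension in the sense of Bakry and \'Emery. We prove that it has finite dimension in the sense of the condition CD($F$;0), which Dier, Kassmann and Zacher designed for graphs. This holds on $\R^d$ and on every complete manifold of nonnegative Ricci curvature, with a constant that tends to the sharp classical one as the order tends to two. We also determine the optimal Li-Yau inequality for all symmetric translation invariant jump operators with bounded heat kernel, on discrete abelian groups and on $\R^d$. Each of them satisfies the Harnack inequality of Li and Yau, with its own heat kernel in place of the Gaussian and with no additional constant.
\end{abstract}

\maketitle

\section{Introduction}

Pointwise estimates for positive solutions of the heat equation are one of the main ways in which geometry controls diffusion. For the Laplace-Beltrami operator they rest on Bochner's formula, and their optimal form is known. This work is concerned with jump operators, that is, with Laplacians on graphs and with nonlocal operators such as $(-\Delta)^s$. We address two questions. Does the fractional Laplacian satisfy a curvature-dimension inequality with a finite dimension? And what are the optimal estimates on lattices and other flat spaces?

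\medskip

We first recall the classical picture. Let $M$ be a complete $d$-dimensional Riemannian manifold with $\Ric\ge0$. All manifolds are connected and have no boundary. Li and Yau \cite{LY86} proved that positive solutions of $\partial_tu=\Delta u$ satisfy
\begin{align}\label{eq:LY}
|\nabla\log u|^2-\partial_t\log u=-\Delta\log u\le\frac d{2t},
\end{align}
and, for $0<t_1<t_2$,
\begin{align}\label{eq:H}
u(t_1,x_1)\le u(t_2,x_2)\Big(\frac{t_2}{t_1}\Big)^{d/2}\exp\Big(\frac{\dist(x_1,x_2)^2}{4(t_2-t_1)}\Big).
\end{align}
The proof is a maximum principle argument. It is based on the fact that
\begin{align}\label{eq:bochner}
\Delta\big(e^{-v}\Delta e^v\big)\ge\frac2d(\Delta v)^2\qquad\text{at every maximum point of }-\Delta v.
\end{align}

Now let $Lf(x)=\int(f(y)-f(x))\,k(x,dy)$ be a jump operator. The chain rule for the logarithm becomes
\[
\frac{Lu}u=L\log u+\Psi_\Upsilon(\log u),\qquad\Psi_\Upsilon(v)(x)=\int\Upsilon\big(v(y)-v(x)\big)\,k(x,dy),
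\]
where $\Upsilon(z)=e^z-1-z$. For a solution of $\partial_tu=Lu$, the counterpart of \eqref{eq:LY} is therefore an upper bound for $\Psi_\Upsilon(\log u)-\partial_t\log u=-L\log u$. Set
\[
\cC(v)=L\big(e^{-v}Le^v\big).
\]
Following Dier, Kassmann and Zacher \cite{DKZ}, we say that $L$ satisfies CD($F$;0) if
\[
\cC(v)(x)\ge F\big(-Lv(x)\big)
\]
whenever $-Lv(x)>0$ and $-Lv(x)\ge-Lv(y)$ for all neighbors $y$ of $x$. For the operators for which we verify this condition, any two points are neighbors, so that $x$ is a global maximum point. Note that our $L$ is the generator, which is denoted by $\Delta$ in \cite{DKZ}.

Our first main result is the nonlocal version of \eqref{eq:bochner}. The class of test functions is specified in Section \ref{sec:setting}. It contains $C_c^\infty(M)$, and on $\R^d$ it contains $C_b^\infty(\R^d)$.

\begin{theorem}\label{thm:CD}
For $d\in\N$ and $s\in(0,1)$ there is $N<\infty$ such that, on every complete $d$-dimensional Riemannian manifold with $\Ric\ge0$, the operator $L=-(-\Delta)^s$ satisfies CD($F$;0) with $F(a)=a^2/N$. That is, if $v$ is a test function and $(-\Delta)^sv$ attains a positive global maximum at $x$, then
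\[
(-\Delta)^s\big(e^{-v}(-\Delta)^se^v\big)(x)\ge\frac1N\big((-\Delta)^sv(x)\big)^2.
\]
The smallest such constant $N(d,s)$ satisfies
\[
N(d,s)\ge\frac d{2s}\qquad\text{and}\qquad\lim_{s\to1}N(d,s)=\frac d2.
\]
\end{theorem}

\begin{remark}
The theorem is new already on $\R$. It makes the maximum principle argument of Li and Yau available for fractional equations, including equations with potentials and nonlinear terms, see Proposition \ref{prop:max}. On closed manifolds its conclusion characterizes $\Ric\ge0$, see Corollary \ref{cor:converse}. A version for long range operators on $\Z^d$ is given in Theorem \ref{thm:long}. We do not determine $N(d,s)$ for fixed $s$.
\end{remark}

A curvature-dimension inequality need not produce the optimal Li-Yau estimate. On $\Z^d$, the best function $F$ is computed in \cite{DKZ}. The associated relaxation function behaves like $(2d-1)/(2t)$ for large $t$, rather than $d/(2t)$. In the translation invariant case we obtain optimal estimates by another method.

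Let $G$ be a countable abelian group or $\R^d$, and let $\nu$ be a symmetric measure on $G\setminus\{0\}$. In the discrete case we assume that $\nu$ is finite and that its support generates $G$. On $\R^d$ we assume $\int(1\wedge|y|^2)\,\nu(dy)<\infty$. Put
\begin{align}\label{eq:levy}
Lf(x)=\frac12\int\big(f(x+y)+f(x-y)-2f(x)\big)\,\nu(dy),
\end{align}
and let $\psi(\xi)=\int(1-\cos(\xi\cdot y))\,\nu(dy)$ be the symbol, a function on the dual group $\widehat G$. We assume that $e^{-t\psi}$ is integrable for all $t>0$. This is automatic in the discrete case, and on $\R^d$ it means that the heat kernel
\[
p_t(x)=\int_{\widehat G}e^{i\xi\cdot x}e^{-t\psi(\xi)}\,d\xi
\]
exists and is bounded. Here $d\xi$ is the dual Haar measure. By a \emph{positive solution} on $G$ we mean a finite function $u(t,x)=\int p_t(x-z)\,u_0(dz)$, $t>0$, where $u_0\neq0$ is a nonnegative measure. In the discrete case every nontrivial nonnegative solution of the heat equation has this form (Lemma \ref{lem:rep}). For the fractional Laplacian see \cite{BPSV14}.

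\begin{theorem}\label{thm:sharp}
Every positive solution $u$ on $G$ satisfies, for $t>0$ and $x,y\in G$,
\begin{align}\label{eq:matrix}
\frac{u(t,x+y)\,u(t,x-y)}{u(t,x)^2}\ge\Big(\frac{p_t(y)}{p_t(0)}\Big)^2.
\end{align}
Consequently, whenever the right-hand side is finite,
\begin{align}\label{eq:sharpLY}
-L(\log u)(t,x)\le\varphi(t):=\int\log\frac{p_t(0)}{p_t(y)}\,\nu(dy).
\end{align}
Both estimates are equalities for $u=p$, $x=0$ and every $t>0$.
\end{theorem}

\begin{theorem}\label{thm:harnack}
Every positive solution $u$ on $G$ satisfies, for $0<t_1<t_2$ and $x_1,x_2\in G$,
\begin{align}\label{eq:harnack}
u(t_1,x_1)\le u(t_2,x_2)\,\frac{p_{t_1}(0)}{p_{t_2}(0)}\,\frac{p_{t_2-t_1}(0)}{p_{t_2-t_1}(x_2-x_1)}.
\end{align}
Equality holds for $u=p$ and $x_1=x_2=0$.
\end{theorem}

\begin{remark}
If one inserts the Gaussian for $p$, then \eqref{eq:harnack} is exactly \eqref{eq:H}. No ellipticity, scaling, moment or doubling condition is imposed on $\nu$.
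\end{remark}

We now turn to earlier work. Li-Yau inequalities on graphs were derived from nonlinear curvature conditions in \cite{BHLLMY15}, \cite{Mue14} and \cite{DKZ}. For results under the Bakry-\'Emery condition itself, see \cite{Mue19} and \cite{GHH26}. Garofalo \cite{Gar19} asked for a curvature-dimension inequality and a Li-Yau estimate for the fractional Laplacian. Spener, Weber and Zacher showed that the Bakry-\'Emery condition with finite dimension fails for this operator \cite{SWZ20} and for its analogues on $\Z$ \cite{SWZ19}. Theorem \ref{thm:CD} is compatible with these results, because CD($F$;0) is nonlinear and is imposed only at maximum points. For long range operators on $\Z$, a condition of a different type, with a non-quadratic function $F$, is verified in \cite{KWZ24}. A survey of the subject is \cite{Zac26}.

Weber and Zacher \cite{WZ23} proved a Li-Yau estimate for $(-\Delta)^s$ on $\R^d$ without curvature. They reduce it to an estimate for the heat kernel by means of the convexity property in Lemma \ref{lem:basic}(ii). Li \cite{Li26} showed by subordination that the extremal point is the origin and that the optimal constant tends to $d/2$. His argument covers the case $L=-(-\Delta)^s$ of Theorem \ref{thm:sharp}.

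Theorems \ref{thm:sharp} and \ref{thm:harnack} rest on a correlation inequality, Proposition \ref{prop:corr}. It is due to Regev and Stephens-Davidowitz \cite{RSD17} for Gaussian sums over lattices. Price \cite{Pri17} transferred it to finite abelian Cayley graphs and deduced that $p_t(x)/p_t(0)$ is nondecreasing in $t$. For finite groups this amounts to the case $x_1=x_2$ of \eqref{eq:harnack}, and our proof of \eqref{eq:harnack} refines his symmetrization argument. We prove the correlation inequality in the generality needed here by Ginibre's doubling of variables \cite{Gin70}.

\medskip

Section \ref{sec:fund} contains the basic inequalities. Section \ref{sec:CD} is devoted to Theorem \ref{thm:CD}. Li-Yau estimates are derived in Section \ref{sec:LY}, first from the curvature-dimension inequality and then in their optimal form. The Harnack inequality is proved in Section \ref{sec:harnack}.

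\section{Fundamental inequalities}\label{sec:fund}

For a jump operator $L$ and $a\in\R$, let $\cK_a$ be the set of positive functions $u$ with $-L\log u\le a$ everywhere. In the next lemma, all functions are such that the expressions involved exist.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] $Lu\ge u\,L\log u$ for every positive function $u$.
\item[(ii)] $\cK_a$ is closed under sums and under multiplication by positive constants.
\item[(iii)] If $-L\log u(x)=a$ and $U\in\cK_b$, then
\[
L\Big(\frac Uu\Big)(x)\ge(a-b)\,\frac{U(x)}{u(x)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) holds because $\Upsilon\ge0$. Let $u=u_1+u_2$. By concavity of the logarithm,
\[
\log\frac{u(y)}{u(x)}\ge\sum_{j=1}^2\frac{u_j(x)}{u(x)}\log\frac{u_j(y)}{u_j(x)}.
\]
Integration in $y$ gives (ii). For (iii), apply (i) to $U/u$.
\end{proof}

Part (iii) will replace Bochner's formula. If $-L\log u$ attains its maximum $a$ at $x$, then the linear functional $U\mapsto L(U/u)(x)$ is nonnegative on $\cK_a$ and vanishes at $u$. Its value at $Lu$ is $\cC(\log u)(x)$. So it suffices to write $Lu$ as a superposition of differences $U-u$ with $U\in\cK_a$, and to show that enough of these functions $U$ lie in smaller cones.

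The second tool concerns the operators \eqref{eq:levy}.

\begin{proposition}\label{prop:corr}
For $t>0$ and $x,y\in G$ we have $p_t(x)>0$ and
\begin{align}\label{eq:corr}
p_t(x)^2\,p_t(y)^2\le p_t(0)^2\,p_t(x+y)\,p_t(x-y).
\end{align}
\end{proposition}

\begin{proof}
For $\gamma,\xi,\eta\in\widehat G$ put
\[
k_\gamma(\xi,\eta)=\exp\big(-t\psi(\xi+\eta+\gamma)-t\psi(\xi-\eta)\big).
\]
Given $z\in G$, choose $\vartheta$ with $2\vartheta=\gamma\cdot z$ modulo $2\pi$. Then
\[
\cos((\xi+\eta+\gamma)\cdot z)+\cos((\xi-\eta)\cdot z)=2\cos(\xi\cdot z+\vartheta)\cos(\eta\cdot z+\vartheta),
\]
which is a positive semidefinite kernel in $(\xi,\eta)$. If $\nu$ is finite, $k_\gamma$ is thus a positive multiple of the exponential of such a kernel. It is positive semidefinite by Schur's product theorem. Truncation of $\nu$ gives the same conclusion in general. Hence
\[
\langle f,g\rangle=\iiint f(\gamma,\xi)\,\overline{g(\gamma,\eta)}\,k_\gamma(\xi,\eta)\,d\xi\,d\eta\,\pi(d\gamma)
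\]
is a positive semidefinite Hermitian form on bounded continuous functions. Here $\pi$ is the Haar probability measure of $\widehat G$ in the discrete case, and $\pi=2^d\delta_0$ if $G=\R^d$. In both cases the substitution $\zeta=\xi+\eta+\gamma$, $\zeta'=\xi-\eta$ carries $d\xi\,d\eta\,\pi(d\gamma)$ to $d\zeta\,d\zeta'$.

Take $f(\gamma,\xi)=e^{i\gamma\cdot x+i\xi\cdot(x+y)}$ and $g(\gamma,\xi)=e^{-i\xi\cdot(x-y)}$. The substitution gives
\[
\langle f,g\rangle=p_t(x)p_t(y),\quad\langle f,f\rangle=p_t(0)p_t(x+y),\quad\langle g,g\rangle=p_t(0)p_t(x-y).
\]
So \eqref{eq:corr} is the Cauchy-Schwarz inequality. It implies that $\{p_t>0\}$ is an open subgroup. In the discrete case this subgroup contains the support of $\nu$. In both cases it equals $G$.
\end{proof}

\section{The curvature-dimension inequality for the fractional Laplacian}\label{sec:CD}

\subsection{The setting}\label{sec:setting}

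Let $M$ be complete, of dimension $d$, with $\Ric\ge0$, and let $P_r=e^{r\Delta}$. Let $\cA$ be the algebra of smooth functions $f$ with
\[
\|f\|_{\cA}=\|f\|_\infty+\|\nabla f\|_\infty+\|\Delta f\|_\infty<\infty.
\]
We use the following known facts.
\begin{itemize}
\item[(P1)] $M$ is stochastically complete. Thus $P_rf-f=\int_0^rP_\rho\Delta f\,d\rho$ for $f\in\cA$, and a bounded classical supersolution of the heat equation with nonnegative initial values is nonnegative.
\item[(P2)] For $f\in\cA$ we have $|\nabla P_rf|^2+\frac{2r}d(\Delta P_rf)^2\le P_r|\nabla f|^2$. See \cite{BL06}, \cite{Wan11}. The passage from $C_c^\infty$ to $\cA$ only requires cut-off functions with small gradient.
\item[(P3)] For bounded positive $f$, the function $P_rf$ satisfies \eqref{eq:LY} and \eqref{eq:H}. In particular, $r^{d/2}P_rf$ is nondecreasing in $r$.
\item[(P4)] $P_r(\dist(x,\cdot)^2)(x)\le2dr$, by the Laplacian comparison theorem.
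\end{itemize}
By (P1) and (P2), $P_r$ is a contraction on $\cA$ and commutes with $\Delta$.

For $s\in(0,1)$ put $m=1/\Gamma(1-s)\in(0,1)$ and $\mu(dr)=m\,s\,r^{-1-s}dr$. Then
\[
Lf=-(-\Delta)^sf=\int_0^\infty(P_rf-f)\,\mu(dr),
\]
and
\begin{align}\label{eq:mu}
\mu((r,\infty))=m\,r^{-s},\qquad\int_0^1r\,\mu(dr)=\frac s{\Gamma(2-s)}\le1.
\end{align}
Note that $m/(1-s)\to1$ as $s\to1$.

We call $v=\log u$ a \emph{test function} if $u\in\cA$, $\Delta u\in\cA$ and $\inf u>0$. In this case $\|P_ru/u-1\|_{\cA}=O(r\wedge1)$. Fubini's theorem therefore gives
\begin{align}\label{eq:Crep}
\cC(v)=\int_0^\infty L\Big(\frac{P_ru}u\Big)\,\mu(dr).
\end{align}

Let $S$ be a positive random variable with $\E e^{-zS}=e^{-z^s}$ for $z\ge0$. The semigroup generated by $L$ is $T_tf=\E\,P_{t^{1/s}S}f$, and $T_tf-f=\int_0^tT_\tau Lf\,d\tau$ for $f\in\cA$. We need
\begin{align}\label{eq:S}
\E S^q=\frac{\Gamma(1-q/s)}{\Gamma(1-q)}\quad(q<s),\qquad\Prob(S>r)\le2r^{-s},
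\end{align}
and, for $0<\delta<1$,
\begin{align}\label{eq:Sconc}
\Prob(|S-1|>\delta)\le C_\delta(1-s).
\end{align}
The moment formula is classical. The tail bound follows from $\E(1-e^{-S/r})\le r^{-s}$. Estimate \eqref{eq:Sconc} is Chebyshev's inequality for $e^{-S}$, which has mean $e^{-1}$ and variance $e^{-2^s}-e^{-2}$.

In this section, $C$ and $\lambda$ denote constants $\ge1$ that depend only on $d$ and $s$ and \emph{remain bounded for $s\in[\frac12,1)$}. The value of $C$ may change from line to line.

\subsection{The action of the heat semigroup on the cones}

The next lemma is the place where the dimension enters with its exact constant. Set
\[
\theta=\frac2d\,s\,\Gamma(2-s).
\]

\begin{lemma}\label{lem:flow}
Let $a>0$ and $f\in\cA\cap\cK_a$ with $\inf f>0$, and put $v_r=\log P_rf$.
\begin{itemize}
\item[(i)] $P_rf\in\cK_a$ for all $r>0$.
\item[(ii)] Let $b\ge0$ be such that
\begin{align}\label{eq:tail}
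\int_1^\infty(P_1v_r-P_\rho v_r)\,\mu(d\rho)\le b\quad\text{on }M,\text{ for all }r\in[0,1].
\end{align}
Then $-Lv_r\le a-\theta(a-b)_+^2\,r\,e^{-2\theta ar}$ for $r\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $v_r$ are bounded in $\cA$ and solve $\partial_rv=\Delta v+|\nabla v|^2$. Define
\[
R=\frac2d\int_0^1\rho\,(\Delta P_\rho v_r)^2\,\mu(d\rho).
\]
By (P1) and \eqref{eq:mu},
\[
-Lv_r=-\frac1s\int_0^1\rho\,\Delta P_\rho v_r\,\mu(d\rho)+\int_1^\infty(P_1v_r-P_\rho v_r)\,\mu(d\rho).
\]
By the Cauchy-Schwarz inequality, the first term on the right is at most $\sqrt{R/\theta}$. Under \eqref{eq:tail} we thus have $R\ge\theta(-Lv_r-b)_+^2$. Put $c=(a-b)_+$ in case (ii) and $c=0$ in case (i). Since $z_+^2\ge2cz-c^2$, we have in both cases
\begin{align}\label{eq:R}
R\ge\theta c^2-2\theta c\,(Lv_r+a).
\end{align}

Let $L_\varepsilon$ be defined like $L$, with $\mu$ restricted to $(\varepsilon,\infty)$. We write $o(1)$ for terms that tend to zero uniformly in $(r,x)$ as $\varepsilon\to0$. Since $\Delta v_r$ is bounded, $w=L_\varepsilon v_r$ satisfies $w=Lv_r+o(1)$. Moreover, $w$ is a bounded classical solution of $\partial_rw=\Delta w+L_\varepsilon|\nabla v|^2$. By (P2),
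\[
P_\rho|\nabla v|^2-|\nabla v|^2\ge2\nabla v\cdot\nabla(P_\rho v-v)+\frac{2\rho}d(\Delta P_\rho v)^2.
\]
Integrating in $\rho$, we find
\[
\partial_rw-\Delta w-2\nabla v\cdot\nabla w\ge R-o(1).
\]
Let $A(r)=\frac c2(1-e^{-2\theta cr})$, so that $A'=\theta c^2-2\theta cA$ and $A(0)=0$. By \eqref{eq:R}, the bounded function $y=(w+a-A)P_rf$ satisfies
\[
(\partial_r-\Delta)y\ge-2\theta c\,y-o(1),\qquad y|_{r=0}\ge-o(1).
\]
The maximum principle (P1) gives $y\ge-o(1)$ on bounded time intervals. As $\varepsilon\to0$ we obtain $Lv_r+a\ge A(r)\ge\theta c^2re^{-2\theta ar}$.
\end{proof}

To control the integral in \eqref{eq:tail} we use the long jumps of $L$. For $f\in\cA$ define
\[
Qf=s\int_1^\infty P_rf\,r^{-1-s}\,dr=\frac1m\int_1^\infty P_rf\,\mu(dr).
\]
The operator $Q$ maps $\cA$ to itself and commutes with $P_r$. We note that
\begin{align}\label{eq:shift}
P_rQf=\int_1^\infty P_\rho f\;g_r(\rho)\,\mu(d\rho)\quad\text{with}\quad0\le g_r\le\frac{(1+r)^2}m,
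\end{align}
because $\rho/(\rho-r)\le1+r$ for $\rho\ge1+r$.

\begin{lemma}\label{lem:Q}
There are constants $C$ and $\lambda$ such that the following holds for all $f\in\cA$ with $\inf f>0$.
\begin{itemize}
\item[(i)] $|P_\rho\log Qf-\log Qf|\le C\log(2+\rho)$ for all $\rho>0$.
\item[(ii)] $Qf\in\cK_\lambda$.
\item[(iii)] If $f\in\cK_a$, then $f\le Ce^aQf$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Lambda=2+\dist(x,y)^2$. By \eqref{eq:H}, $P_rf(x)\le2\Lambda^{d/2}P_{\Lambda r}f(y)$ for $r\ge1$. Hence $Qf(x)\le2\Lambda^{d/2+s}Qf(y)$, and by symmetry
\[
|\log Qf(x)-\log Qf(y)|\le C\log\big(2+\dist(x,y)^2\big).
\]
Now use Jensen's inequality and (P4).

(ii) $Qf$ is the image under $P_1$ of a bounded positive function. So $\Delta\log Qf\ge-d/2$ by \eqref{eq:LY}, and $\log Qf-P_\rho\log Qf\le d\rho/2$. Integrate this bound over $\rho\le1$, and the bound in (i) over $\rho>1$, with respect to $\mu$.

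(iii) We have $\log T_1f\ge T_1\log f\ge\log f-a$. It remains to show $T_1f\le CQf$. For $j\ge0$ let $I_j$ be the mean of $P_\rho f$ over $\rho\in[2^j,2^{j+1}]$. By (P3), $P_rf\le(2^{j+1}/r)^{d/2}I_j$ for $r\le2^j$. Using \eqref{eq:S}, we obtain
\[
T_1f\le2^{d/2}\,\E S^{-d/2}\,I_0+2^d\sum_{j\ge1}\Prob(S>2^{j-1})I_j\le C\sum_{j\ge0}2^{-js}I_j\le CQf.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:CD}}

Let $v=\log u$ be a test function such that $-Lv$ attains its maximum $a>0$ at $x$. Thus $u\in\cK_a$. We abbreviate $\cC=\cC(v)(x)$. Rescaling the metric multiplies $L$ by an arbitrary positive constant and leaves $\cC/a^2$ unchanged. We may therefore prescribe the value of $a$, and we always take $a\ge\lambda+1$.

\medskip

{\bf Step 1:} \emph{$N(d,s)$ is finite.} Put $h(r)=L(P_ru/u)(x)$. By Lemma \ref{lem:flow}(i) and Lemma \ref{lem:basic}(iii), we have $h\ge0$. Hence \eqref{eq:Crep}, Lemma \ref{lem:basic}(iii) and Lemma \ref{lem:Q} give
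\begin{align}\label{eq:step1}
\cC=\int_0^\infty h\,d\mu\ge m\,L\Big(\frac{Qu}u\Big)(x)\ge m\,\frac{Qu(x)}{u(x)}\ge\frac m{Ce^a}.
\end{align}
The choice $a=\lambda+1$ proves $N(d,s)<\infty$.

This bound uses only the long jumps and degenerates as $s\to1$. For the rest of the proof let $s\ge\frac12$, and fix $a\ge\lambda+1$ independently of $s$.

\medskip

{\bf Step 2:} \emph{The contribution of the short jumps.} For $r\in(0,1)$ consider
\[
f=u+\frac{mr}4\,Qu.
\]
Then $f\in\cK_a$ by Lemma \ref{lem:Q}(ii) and Lemma \ref{lem:basic}(ii). By Lemma \ref{lem:Q}(iii) we have, for all $\tau\ge0$,
\[
\frac{mr}4\,QP_\tau u\le P_\tau f\le Ce^a\,QP_\tau u.
\]
Together with Lemma \ref{lem:Q}(i), applied to $P_\tau u$, this gives for $\rho\ge1$
\[
(P_1-P_\rho)\log P_\tau f\le\log\frac{Ce^a}{mr}+C\log(2+\rho).
\]
So $f$ satisfies the hypothesis of Lemma \ref{lem:flow}(ii) with
\[
b=b(r)=m\log\frac1r+m\Big(\log\frac1m+a+C\Big).
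\]
We apply that lemma at time $r$. Since $f\ge u$, Lemma \ref{lem:basic}(iii) yields
\[
L\Big(\frac{P_rf}u\Big)(x)\ge\theta\,(a-b(r))_+^2\,r\,e^{-2\theta ar}e^{\ell(r)},\qquad\ell(r):=\log\frac{P_ru(x)}{u(x)}.
\]
On the other hand, \eqref{eq:shift} and $h\ge0$ show that
\[
L\Big(\frac{P_rf}u\Big)(x)\le h(r)+r\int_1^\infty h\,d\mu.
\]
We integrate over $r\in(0,1)$ with respect to $\mu$. By \eqref{eq:mu}, the integral of the last expression is at most $\cC$. Therefore
\begin{align}\label{eq:step2}
\cC\ge\theta\int_0^1(a-b(r))_+^2\,e^{-2\theta ar}e^{\ell(r)}\,r\,\mu(dr).
\end{align}

\medskip

{\bf Step 3:} \emph{A lower bound for $\ell$.} Fix $\delta\in(0,1)$. We claim that there is $s_0=s_0(d,a,\delta)<1$ with the following property: if $s\ge s_0$ and $\cC\le2a^2/d$, then
\begin{align}\label{eq:step3}
\ell(r)\ge-2ar^s-2d\delta\qquad(0<r<1).
\end{align}
By \eqref{eq:step1} we have $Qu(x)\le2a^2u(x)/m$. Lemma \ref{lem:Q}(iii) and \eqref{eq:shift} give $P_\tau u\le Ce^a(1+\tau)^2Qu$. Thus
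\[
\ell(\tau)\le H+2\log(1+\tau)\quad(\tau>0),\qquad H:=\log\frac{Ca^2e^a}m.
\]
By (P3) we also have $\ell(\tau)\le\ell(r)+\frac d2\log(r/\tau)$ for $\tau\le r$. Put $\rho=r/(1+\delta)$. Jensen's inequality and $Lv\ge-a$ imply
\[
\E\,\ell(\rho S)\ge T_{\rho^s}v(x)-v(x)\ge-ar^s.
\]
We split the expectation at $S=1+\delta$ and insert the two upper bounds for $\ell$. This gives
\begin{align*}
\Prob(S\le1+\delta)\,\ell(r)\ge{}&-ar^s-\frac d2\,\E\log_+\frac{1+\delta}S\\
&-\E\big[H+2\log(1+S);\,S>1+\delta\big].
\end{align*}
Let $s\to1$. Then $S\to1$ in probability by \eqref{eq:Sconc}, and $\log S$ is uniformly integrable by \eqref{eq:S} with $q=\pm\frac14$. Moreover, $H\,\Prob(S>1+\delta)=O\big((1-s)\log\frac1{1-s}\big)$. So the last two terms converge to $-\frac d2\log(1+\delta)$ and $0$, at a rate that depends only on $d,a,\delta$. This proves \eqref{eq:step3}.

\medskip

{\bf Step 4:} \emph{The limit $s\to1$.} We insert \eqref{eq:step3} into \eqref{eq:step2} and substitute $r=\sigma^{1/(1-s)}$. For $s\ge s_0$ this shows $\cC\ge\min\{2a^2/d,\,J_s\}$, where
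\[
J_s=\frac{2s^2}d\,e^{-2d\delta}\int_0^1(a-b(r))_+^2\,e^{-2\theta ar-2ar^s}\,d\sigma.
\]
The number $J_s$ does not depend on $M$, $u$ or $x$. For fixed $\sigma\in(0,1)$ we have $r\to0$ and $b(r)\to\log(1/\sigma)$ as $s\to1$. By dominated convergence and Jensen's inequality,
\[
\lim_{s\to1}J_s=\frac2d\,e^{-2d\delta}\int_0^1(a+\log\sigma)_+^2\,d\sigma\ge\frac2d\,e^{-2d\delta}(a-1)^2.
\]
Consequently,
\[
\liminf_{s\to1}\frac1{N(d,s)}\ge\frac2d\,e^{-2d\delta}\Big(1-\frac1a\Big)^2.
\]
Letting $\delta\to0$ and $a\to\infty$ gives $\limsup_{s\to1}N(d,s)\le d/2$. The remaining inequality $N(d,s)\ge d/(2s)$ is shown in Example \ref{exa:torus}. \qed

\begin{remark}
Only (P1)--(P4) have been used. Hence the upper bounds for $N$ also hold on complete weighted manifolds that satisfy the Bakry-\'Emery condition CD$(0,d)$.
\end{remark}

\section{Li-Yau inequalities}\label{sec:LY}

\subsection{Estimates from the curvature-dimension inequality}

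\begin{proposition}\label{prop:max}
Let $M$ be a closed manifold or $\R^d$, and suppose that $L=-(-\Delta)^s$ satisfies CD($F$;0) with $F(a)=a^2/N$. Let $u,V\in C_b^\infty([0,T]\times M)$ satisfy $\inf u>0$ and
\[
\partial_tu=Lu+Vu+\gamma u\log u,\qquad LV\ge-K,
\]
with constants $\gamma,K\ge0$. Then
\[
(-\Delta)^s\log u\le\frac Nt+N\gamma+\sqrt{NK}\qquad\text{in }(0,T]\times M.
\]
\end{proposition}

\begin{proof}
Let $v=\log u$ and $w=-Lv$. Then $\partial_tw=-\cC(v)-LV+\gamma w$. For $N'>N$ put $\Phi(t)=N'/t+N\gamma+\sqrt{NK}$. We have $w<\Phi$ for small $t$. Suppose there is a first time $t$ with $\sup w(t,\cdot)=\Phi(t)$. We may assume that the supremum is attained. On $\R^d$ this is achieved by passing to a locally smooth limit of translates of $(u,V)$, which satisfies the same hypotheses. At the maximum point,
\[
-\frac{N'}{t^2}\le\partial_tw\le-\frac{\Phi(\Phi-N\gamma)}N+K\le-\frac{N'^2}{Nt^2},
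\]
which is impossible. Now let $N'\to N$.
\end{proof}

For $\gamma=0$ and $N=N(d,s)$, the bound converges as $s\to1$ to $\frac d{2t}+\sqrt{dK/2}$. This is the estimate for Schr\"odinger operators in \cite{LY86}.

\begin{example}\label{exa:torus}
Let $M$ be a flat torus, $V=0$ and $\gamma=0$. Proposition \ref{prop:max} and Lemma \ref{lem:basic}(i) give $\partial_t\log u\ge-N/t$. Apply this to time shifts of the kernel of $T_t$. It follows that the kernel is $O(t^{-N})$ on the diagonal as $t\to0$. Being a periodization of the Euclidean kernel, it is at least $c\,t^{-d/(2s)}$ there. Hence $N(d,s)\ge d/(2s)$.
\end{example}

\begin{corollary}\label{cor:converse}
A closed $d$-dimensional Riemannian manifold has $\Ric\ge0$ if and only if there are $s_k\to1$ and $N_k\to d/2$ such that $-(-\Delta)^{s_k}$ satisfies CD($F_k$;0) with $F_k(a)=a^2/N_k$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:CD}. Conversely, apply Proposition \ref{prop:max} to $T_tf$ with $f$ smooth and positive, and let $k\to\infty$. This gives $-\Delta\log P_tf\le d/(2t)$, and hence the same bound for the heat kernel with any pole $o$. As $t\to0$, the short time expansion of the heat kernel yields $\Delta\dist(o,\cdot)^2\le2d$ near $o$. At the point $\exp_oX$, the left-hand side equals $2d-\frac23\Ric(X,X)+O(|X|^3)$. Thus $\Ric\ge0$.
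\end{proof}

\subsection{The optimal estimate on abelian groups}

From now on $L$ is given by \eqref{eq:levy}. We first check that on graphs no growth condition is hidden in the notion of solution.

\begin{lemma}\label{lem:rep}
Let $G$ be discrete. Let $u:[0,\infty)\times G\to[0,\infty)$ be $C^1$ in time and satisfy $\partial_tu=Lu$, with convergent sums. Then $u(t)=p_t*u(0)$.
\end{lemma}

\begin{proof}
The function $w=e^{t\nu(G)}u$ satisfies $w(t+\varepsilon)-w(t)=\int_t^{t+\varepsilon}\nu*w(\tau)\,d\tau$. By induction, all forward differences of $w(\cdot,x)$ are nonnegative. By Bernstein's theorem on absolutely monotonic functions \cite[Chapter IV]{Wid41}, we have $w(t)=\sum_jw_jt^j/j!$ for all $t\ge0$, with $w_j\ge0$. Comparing coefficients gives $w_{j+1}=\nu*w_j$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:corr} and the Cauchy-Schwarz inequality,
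\begin{align*}
\frac{p_t(y)}{p_t(0)}\,u(t,x)&\le\int\sqrt{p_t(x+y-z)\,p_t(x-y-z)}\;u_0(dz)\\
&\le\sqrt{u(t,x+y)\,u(t,x-y)}.
\end{align*}
This is \eqref{eq:matrix}. Taking logarithms and integrating with respect to $\nu$ gives \eqref{eq:sharpLY}. The statement on equality holds because $p_t$ is even.
\end{proof}

\begin{remark}
The optimal estimates in the $\alpha$-calculus of \cite{DKZ} follow as well. For $\alpha\in(0,1]$, \eqref{eq:matrix} and the inequality between the arithmetic and geometric means give
\[
-\frac{L(u^\alpha)}{\alpha u^\alpha}\le\frac1\alpha\int\Big(1-\Big(\frac{p_t(y)}{p_t(0)}\Big)^\alpha\Big)\nu(dy)\le-\frac1\alpha\,\partial_t\log p_t(0).
\]
The first inequality is again attained by $p$, and the right-hand side is always finite.
\end{remark}

\begin{example}
On the two-point graph, $p_t(1)/p_t(0)=\tanh t$. So $\varphi(t)=-\log\tanh t$, in agreement with \cite{DKZ}.
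\end{example}

\begin{example}
On $\Z^d$ with unit weights, $p_t(x)=\prod_je^{-2t}I_{x_j}(2t)$, where $I_k$ is the modified Bessel function. The optimal function is therefore
\[
\varphi(t)=2d\,\log\frac{I_0(2t)}{I_1(2t)}.
\]
It is asymptotic to $2d\log(1/t)$ as $t\to0$ and to $d/(2t)$ as $t\to\infty$. On $(\tau\Z)^d$ with weights $\tau^{-2}$, the bound is $\tau^{-2}\varphi(t/\tau^2)$. It converges to $d/(2t)$ as $\tau\to0$, so that \eqref{eq:LY} is recovered in every dimension. In \cite{DKZ} this is achieved for $d=1$.
\end{example}

\subsection{Long range operators}

For operators with heavy tails, Lemma \ref{lem:basic}(iii) allows us to reverse the usual implication and to derive CD($F$;0) from the Li-Yau inequality. The test functions are the bounded functions on $\Z^d$ and the elements of $C_b^\infty(\R^d)$, respectively.

\begin{theorem}\label{thm:long}
Let $G=\Z^d$ or $G=\R^d$, and let $\beta\in(0,2)$. Suppose that $\nu$ has an even measurable density $k$ with $k(y)\asymp|y|^{-d-\beta}$. Then $L$ satisfies CD($F$;0) with $F(a)=a^2/N$ for some $N<\infty$.
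\end{theorem}

\begin{proof}
By \cite{BaLe02} and \cite{CK03},
\[
p_t(y)\asymp\min\{p_t(0),\,t|y|^{-d-\beta}\},
\]
where $p_t(0)\asymp t^{-d/\beta}$ on $\R^d$ and $p_t(0)\asymp1\wedge t^{-d/\beta}$ on $\Z^d$. (The discrete time bounds of \cite{BaLe02} pass to continuous time by averaging over a Poisson number of steps.) In particular, $p_t\le Ct\,k$ away from the origin.

Since $\psi(\xi)\asymp|\xi|^\beta$ on $\widehat G$, the Fourier representation also gives $1-p_t(y)/p_t(0)\le C|y|^2t^{-2/\beta}$. Together these bounds show that
\[
\log\frac{p_t(0)}{p_t(y)}\le C\log\big(1+|y|^2t^{-2/\beta}\big).
\]
Hence $\varphi(t)\le n/t$ for some constant $n$.

Let $-Lv$ attain its maximum $a>0$ at $x$, and let $u=e^v$. All translates $u_z=u(\cdot+z)$ belong to $\cK_a$. So $h(z)=L(u_z/u)(x)$ is nonnegative by Lemma \ref{lem:basic}(iii), and $h(0)=0$. By Theorem \ref{thm:sharp}, $p_t*u\in\cK_{n/t}$. By Jensen's inequality and $Lv\ge-a$, we have $p_t*u\ge e^{-at}u$. Therefore
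\[
\cC(v)(x)=\int h\,d\nu\ge\frac1{Ct}\int h\,p_t=\frac1{Ct}\,L\Big(\frac{p_t*u}u\Big)(x)\ge\frac{e^{-at}}{Ct}\Big(a-\frac nt\Big).
\]
The choice $t=(n+1)/a$ gives the assertion with $N=C(n+1)^2e^{n+1}$.
\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

On graphs, Harnack inequalities are usually obtained by integrating a differential inequality along a chain of edges \cite{BHLLMY15}, \cite{DKZ}. This loses constants and requires a lower bound for the weights. We apply the estimate for second differences twice instead, once to the solution and once to the kernel.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Put $\tau=t_2-t_1$ and $y=x_2-x_1$. By the semigroup property and the substitution $z\mapsto-z$,
\begin{align*}
u(t_2,x_2)&=\frac12\int\Big(p_\tau(y-z)\,u(t_1,x_1+z)+p_\tau(y+z)\,u(t_1,x_1-z)\Big)dz\\
&\ge\int\sqrt{p_\tau(y-z)\,p_\tau(y+z)}\,\sqrt{u(t_1,x_1+z)\,u(t_1,x_1-z)}\;dz.
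\end{align*}
We estimate the first root by \eqref{eq:corr} and the second by \eqref{eq:matrix}. This yields
\[
u(t_2,x_2)\ge\frac{p_\tau(y)}{p_\tau(0)}\,\frac{u(t_1,x_1)}{p_{t_1}(0)}\int p_\tau(z)\,p_{t_1}(z)\,dz.
\]
The last integral equals $p_{t_2}(0)$, and \eqref{eq:harnack} follows. The statement on equality is immediate.
\end{proof}

\begin{example}
Let $L$ generate a symmetric non-degenerate $\beta$-stable process on $\R^d$, with an arbitrary spectral measure. Then
\[
u(t_1,x_1)\le u(t_2,x_2)\Big(\frac{t_2}{t_1}\Big)^{d/\beta}\frac{p_1(0)}{p_1\big((t_2-t_1)^{-1/\beta}(x_2-x_1)\big)}.
\]
This includes $L=-\sum_j(-\partial_j^2)^{\beta/2}$, for which the local Harnack inequality fails in general \cite{BC10}. For $L=-(-\Delta)^{1/2}$ the estimate reads
\[
u(t_1,x_1)\le u(t_2,x_2)\Big(\frac{t_2}{t_1}\Big)^{d}\Big(1+\frac{|x_2-x_1|^2}{(t_2-t_1)^2}\Big)^{(d+1)/2}.
\]
\end{example}

\end{document}
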